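\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\DeclareMathOperator{\ter}{ter}
\DeclareMathOperator{\kerv}{kerv}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Stable equivalence relations on 4-manifolds via handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

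\begin{abstract}
Kasprowski, Nicholson and Vesel\'a matched six subgroups of Kreck's bordism
group with six geometric relations between almost spin $4$-manifolds, among
them (simple) homotopy equivalence after adding copies of $S^2\times S^2$.
We give a short proof of their theorem which stays in the smooth category.
Classical and modified surgery are compared by looking at the preimages of
the cores of the $2$-handles under a normal map.

We also show that the last of the six relations must include a compatibility
condition on fundamental groups. Without it there is a counterexample with
fundamental group $\Z^6$.
\end{abstract}

\maketitle

\section{Introduction}

Two surgery theories apply to a smooth $4$-manifold $M$ once it may be replaced
by its stabilisations $M_k:=M\#k(S^2\times S^2)$. Classical surgery, in the form
due to Cappell and Shaneson \cite{CS}, decides when a degree one normal map can
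be turned into a homotopy equivalence. Kreck's modified surgery \cite{Kreck}
decides when $M$ and $M'$ are \emph{stably diffeomorphic}, that is, when
$M_k\cong M'_{k'}$ for some $k,k'$. Kasprowski, Nicholson and Vesel\'a
\cite[Theorem~A]{KNV} combined the two theories to describe several coarser
relations in terms of bordism. The purpose of this article is to give a short
proof of their result.

Suppose that $M$ is \emph{almost spin}, meaning that its universal cover is
spin. Then $w_2(M)$ is the pullback of a unique class
$w_M\in H^2(\pi_1(M);\Z/2)$. The normal $1$-type of $M$ is a fibration
$\xi=\xi(\pi,w)$ determined by a pair $(\pi,w)\cong(\pi_1(M),w_M)$. The skeleta
of $B\pi$ filter its bordism group:
\[
 F_{0,4}\le F_{2,2}\le F_{3,1}\le\Omega_4(\xi).
\]
Teichner's James spectral sequence \cite{Tei} provides a surjection
$\rho\colon H_2(\pi;\Z/2)\to F_{2,2}/F_{0,4}$. If $w\frown x=0$, then the coset
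$\rho(x)$ contains exactly one element of signature zero (Lemma~\ref{lem:sign}),
which is denoted by $[x]$. For $d\in\{s,h\}$, let
$\kappa_2^d\colon H_2(\pi;\Z/2)\to L_4^d(\Z\pi)$ be the degree two component of
the assembly map. As in \cite{KNV}, two manifolds are called
\emph{$\xi$-bordant mod $A$} if they have normal $1$-smoothings whose bordism
classes differ by an element of $A\le\Omega_4(\xi)$.

\begin{thmx}\label{thm:main}
Let $\xi=\xi(\pi,w)$ be the normal $1$-type of two closed, oriented, smooth,
almost spin $4$-manifolds $M$ and $M'$. In each row of the table, the condition
on the right holds if and only if $M$ and $M'$ are $\xi$-bordant modulo the
subgroup on the left.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlp{8.6cm}}
\textup{(i)} & $0$ & $M_k\cong M'_{k'}$ for some $k,k'$.\\
\textup{(ii)} & $F_{0,4}$ &
 $M\#L\cong M'\#L'$ for some simply connected spin $L,L'$.\\
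\textup{(iii)} & $[\ker\kappa_2^s\cap\ker(w\frown-)]$ &
 Some $M_k$ and $M'_{k'}$ are simple homotopy equivalent.\\
\textup{(iv)} & $[\ker\kappa_2^h\cap\ker(w\frown-)]$ &
 Some $M_k$ and $M'_{k'}$ are homotopy equivalent.\\
\textup{(v)} & $F_{2,2}$ &
 Some $M_k$ has a $2$-connected degree one normal map to some $M'_{k'}$.\\
\textup{(vi)} & $F_{3,1}$ &
 $M\#K\cong M'\#K'$ for some simply connected $K,K'$, by a diffeomorphism whose
 induced isomorphism $\pi_1(M)\to\pi_1(M')$ pulls $w_{M'}$ back to $w_M$.
\end{tabular}
\end{center}
\end{thmx}

Rows (i)--(v) are exactly those of \cite[Theorem~A]{KNV}. Row (vi) is printed
there without the condition on $w_M$ and $w_{M'}$. Our version contains the
printed implication from bordism to diffeomorphism. The printed converse is
false, as the next result shows.

\begin{thmx}\label{thm:example}
There are closed, oriented, smooth $4$-manifolds $M$, $M'$ with the same normal
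$1$-type $\xi=\xi(\Z^6,w)$ which are not $\xi$-bordant mod $F_{3,1}$, although
$M\#K\cong M'\#K'$ for some simply connected $K,K'$.
\end{thmx}

\begin{remark}
\begin{enumerate}[(a)]
\item The condition in (vi) is automatic if every automorphism of $\pi$ fixes
$w$, for instance for spin manifolds. It has no bearing on the applications to
simple homotopy types in \cite{KNV,HU,KN}, which rest on (iii) and (iv).
\item Row (i) is Kreck's theorem. As observed in \cite{KNV}, rows (ii) and (vi)
are quick consequences of his work. The substance lies in (iii)--(v).
\item In (v) one may use either vector bundles or topological bundles
(Remark~\ref{rem:bundles}). The changes needed for topological manifolds are
listed in Remark~\ref{rem:top}.
\end{enumerate}
\end{remark}

\subsection{Comparison with the earlier proof}

The main task is to compute the difference between the bordism classes of $P$
and $N$ for a degree one normal map $P\to N$. In \cite{KNV} this starts from a
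theorem of Davis \cite[Theorem~3.12]{Davis}, who treats manifolds of equal
signature. He lifts the normal invariant from $\GO$ to $\mathrm{G}$, and he uses
Poincar\'e duality in spin bordism to compare a homological with a cohomological
spectral sequence. A doubling argument then removes the hypotheses on the
signature and the Kirby--Siebenmann invariant \cite[Theorem~2.14]{KNV}. This
yields the theorem for topological manifolds. The smooth case is deduced from a
formula for the Kirby--Siebenmann invariant \cite[Lemma~3.4]{KNV}.

We use none of these steps. Since $\GO$ is simply connected, a normal map can be
taken to be the identity over the $0$- and $1$-handles of $N$. These handles
cancel in the difference of $P$ and $N$, and what remains maps to the dual
$2$-skeleton of $N$. Both its bordism class modulo $F_{0,4}$ and the Kervaire
class of the normal map are then given by the Arf invariants of the same
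surfaces, the preimages of the cores of the $2$-handles
(Proposition~\ref{prop:key}). The signature plays no role in this argument. The
condition $w\frown x=0$ comes from one example, $\CP^2\#9\overline{\CP}{}^2$
(Lemma~\ref{lem:sign}).

The statements of Proposition~\ref{prop:key} and Lemma~\ref{lem:sign} are thus
essentially due to \cite{Davis} and \cite{KNV}; our contribution is their direct
proof. The lemma is also a form of Rokhlin's congruence for characteristic
surfaces \cite{FK}. Computing in $F_{2,2}/F_{0,4}$ by Arf invariants of point
preimages is a known technique; see \cite{KLPT} and \cite[Section~3]{KPT21}.
Gluing along $1$-skeleta appears in \cite[Remark~3.3]{KNV}, where it is used to
show that the relation in (v) is symmetric. For $2$-dimensional groups,
$\kappa_2$ had already been related to $\Omega_4(\xi)$ in
\cite[Lemma~5.11]{HKT}.

\subsection*{Organisation of the paper}
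Section~\ref{sec:background} states the standard results that we quote, all of
which also underlie the proof in \cite{KNV}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof} and Theorem~\ref{thm:example} in
Section~\ref{sec:example}.

\subsection*{Conventions}
Manifolds are smooth, compact and oriented. The letters $M,N,K,L$, with or
without primes, denote closed connected $4$-manifolds. Bundles are stable and
oriented, and $\nu$ denotes a normal bundle. Diffeomorphisms, homotopy
equivalences and bundle maps preserve orientations. We write $\sigma$ for the
signature, $[M]$ for the fundamental class and $[M]_\xi$ for a bordism class.

\section{Surgery in dimension four}\label{sec:background}

\subsection{Modified surgery}

Let $X$ be a connected CW complex with a map $w\colon X\to K(\Z/2,2)$. Let $B$
be the homotopy pullback of $w$ and $w_2\colon\BSO\to K(\Z/2,2)$, and let
$\xi=\xi(X,w)\colon B\to\BSO$ be the projection. For a bundle $\eta$ on a space
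$Y$, a \emph{$\xi$-structure over $c\colon Y\to X$} is a lift of $(c,\eta)$ in
the fibration
\begin{equation}\label{eq:fibration}
 K(\Z/2,1)\longrightarrow B\longrightarrow X\times\BSO.
\end{equation}
One exists if and only if $c^*w=w_2(\eta)$. On a subspace where $c$ is constant,
it amounts to a spin structure. A \emph{$\xi$-manifold} is a manifold with a
$\xi$-structure on its normal bundle, and $c$ is its \emph{reference map}. The
structure is a \emph{normal $1$-smoothing} if the map to $B$ is $2$-connected.
For $\xi(\pi,w):=\xi(B\pi,w)$ this just says that $c$ is an isomorphism on
$\pi_1$, because the fibre $\mathrm{BSpin}$ of $B\to B\pi$ is $3$-connected.

\begin{theorem}[{Kreck \cite[Theorems~C and~2]{Kreck}; see also
\cite[Theorem~2.1]{Davis}}]\label{thm:kreck}
Let $\pi$ be finitely presented, and let $\xi$ be either $\xi(\pi,w)$ or the
projection $B\pi\times\BSO\to\BSO$. Every element of $\Omega_4(\xi)$ is
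represented by a normal $1$-smoothing. Bordant normal $1$-smoothings are stably
diffeomorphic, by a diffeomorphism which commutes up to homotopy with the maps
to $B\pi$.
\end{theorem}

The subgroup $F_{p,4-p}\le\Omega_4(\xi(X,w))$ consists of the classes having a
representative that maps to the $p$-skeleton of $X$. The spectral sequence of
this filtration is the James spectral sequence \cite[Section~3.1]{Tei}. It is
natural in $(X,w)$ and has $E^2_{p,q}=H_p(X;\Omega_q^{\Spin})$. For
$q=0,\dots,4$ the groups $\Omega_q^{\Spin}$ are $\Z,\Z/2,\Z/2,0,\Z$. The Arf
invariant detects $\Omega_2^{\Spin}$, and the $K3$ surface generates
$\Omega_4^{\Spin}$. We need the following consequences, but no formula for any
differential.

\begin{enumerate}[(J1)]
\item $F_{3,1}$ is the kernel of the map $[M]_\xi\mapsto c_*[M]\in H_4(X;\Z)$.
The signature is an isomorphism $F_{0,4}\to16\Z$, and each element of $F_{0,4}$
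is represented by a simply connected spin manifold.
\item There is a natural surjection
$\rho\colon H_2(X;\Z/2)\to E^\infty_{2,2}=F_{2,2}/F_{0,4}$. The coset of
$\alpha\in F_{2,2}$ is its \emph{tertiary invariant} $\ter(\alpha)$. By (J1),
$\alpha$ is determined by $\ter(\alpha)$ and $\sigma(\alpha)$.
\item Suppose that the reference map of a closed $4$-dimensional $\xi$-manifold
factors as $Z\xrightarrow{z}Y\xrightarrow{j}X$, where $Y$ is a finite
$2$-complex and $z$ is transverse to the centre $y_i$ of each $2$-cell $e_i$.
Then $[Z]_\xi\in F_{2,2}$ and
\[
 \ter[Z]_\xi=\rho\,j_*\Big(\sum_i\Arf\big(z^{-1}(y_i)\big)\,e_i\Big).
\]
\end{enumerate}
In (J3) the surface $z^{-1}(y_i)$ is spin because it is framed in $Z$ and the
reference map is constant on it. The formula is the identification of
$E^1_{2,2}$ for $Y$ with the cellular chain group $C_2(Y;\Omega_2^{\Spin})$,
followed by naturality.

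\begin{lemma}\label{lem:sum}
Let $\xi=\xi(\pi,w)$, let $L$ be simply connected and spin, and let
$[L]_\xi\in F_{0,4}$ be its class. The classes of the normal $1$-smoothings of
$M\#L$ are exactly the sums $[M]_\xi+[L]_\xi$, taken over the normal
$1$-smoothings of $M$. In particular, $\xi$-bordism mod $A$ is unaffected by
stabilisation.
\end{lemma}

\begin{proof}
The standard bordism between $M\sqcup L$ and $M\#L$ is built on the first end
with a $1$-handle, and on the second with a $4$-handle. The fibre of $\xi$ is
the homotopy fibre of $w$, which is connected and aspherical. So a
$\xi$-structure on either end extends over the bordism. The reference map is
null-homotopic on $L$, and it is a $\pi_1$-isomorphism on $M$ if and only if it
is one on $M\#L$. Finally, $[S^2\times S^2]_\xi=0$ by (J1).
\end{proof}

\subsection{Classical surgery}

By a \emph{normal map} we mean a degree one map $f\colon P\to N$ covered by a
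bundle map from $\nu_P$ to a vector bundle $\eta$ on $N$. We use the following
basic facts; see \cite[Theorem~2.23]{MM}, \cite[Chapters~1 and~10]{Wall} and
\cite[Sections~0 and~2]{KT}.

\begin{enumerate}[(N1)]
\item For a manifold $V$, the normal invariant is a bijection from the normal
bordism classes rel boundary of normal maps to $V$ which are the identity over
$\partial V$, to the set $[(V,\partial V),(\GO,*)]$. Extending a normal map by
the identity corresponds to extending by the constant map. Taking the transverse
preimage of a neat submanifold corresponds to restriction.
\item $\GO$ is simply connected, $\pi_2(\GO)=\Z/2$ and $\pi_3(\GO)=0$. The
normal invariant of a normal map $\Sigma\to D^2$ rel boundary is its Kervaire
invariant $\Arf(\Sigma\cup D^2)$. Here the spin structure on $\Sigma$ is pulled
back from the unique one on the target bundle, and is extended over the capping
disc.
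\item Every normal map to a closed connected $4$-manifold is normally bordant
to a $2$-connected one.
\end{enumerate}

Let $f\colon P\to N$ have normal invariant $\varphi\colon N\to\GO$. Its
\emph{Kervaire class} $\kerv(f)\in H^2(N;\Z/2)$ is the pullback under $\varphi$
of the generator of $H^2(\GO;\Z/2)$. Given a map $c\colon N\to X$, put
\[
 x(f):=c_*(\kerv(f)\frown[N])\in H_2(X;\Z/2).
\]
Suppose now that $X=B\pi$ and that $c$ is a $\pi_1$-isomorphism. For
$d\in\{s,h\}$, the surgery obstruction $\theta^d(f)\in L_4^d(\Z\pi)$ satisfies
\begin{equation}\label{eq:kappa}
 \theta^d(f)=\kappa_2^d(x(f))\qquad\text{whenever }\sigma(P)=\sigma(N).
\end{equation}
This is a case of the characteristic class formula of \cite{TW} and
\cite[Proposition~3.6]{Davis}, which serves as the definition of $\kappa_2^d$ in
\cite{KNV}. We use nothing else about these maps.

Call a homotopy equivalence an \emph{$h$-equivalence}, and a simple one an
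\emph{$s$-equivalence}. A $d$-equivalence is a normal map with $\theta^d=0$, and
its connected sum with the identity of $S^2\times S^2$ is again a
$d$-equivalence. The stable surgery theorem gives a converse to the first
statement.

\begin{theorem}[{Cappell--Shaneson \cite[Theorem~2.1]{CS}; see also
\cite[Theorem~4]{KT}}]\label{thm:cs}
Let $f\colon P\to N$ be a normal map with $\theta^d(f)=0$. Then $f$ is normally
bordant to a composite $Q\to N_k\to N$ of a $d$-equivalence and the collapse
map, for some $k\ge0$ and some smooth $Q$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first determine which cosets of $F_{0,4}$ in $F_{2,2}$ contain an element of
signature zero.

\begin{lemma}\label{lem:sign}
Let $\xi=\xi(X,w)$. If $\alpha\in F_{2,2}$ and $\ter(\alpha)=\rho(x)$, then
\[
 \sigma(\alpha)\equiv8\,(w\frown x)\pmod{16}.
\]
Hence $\rho(x)$ contains an element $[x]$ of signature zero if and only if
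$w\frown x=0$, and this element is unique.
\end{lemma}

\begin{proof}
By naturality along $w$, we may assume that $X=K(\Z/2,2)$ and that $w$ is the
identity. Then $w\frown-$ identifies $H_2(X;\Z/2)$ with $\Z/2$.

The manifold $E=\CP^2\#9\overline{\CP}{}^2$ has an elliptic fibration $E\to S^2$
whose fibre class $(3,-1,\dots,-1)$ is characteristic. So $w_2(E)\colon E\to X$
factors through $S^2$, and $E$ represents an element of $F_{2,2}$. This element
is not in $F_{0,4}$, since $\sigma(E)=-8$. Therefore $\rho$ is an isomorphism,
and $\alpha$ lies in $F_{0,4}$ if $x=0$ and in $[E]_\xi+F_{0,4}$ otherwise. Both
claims now follow from (J1).
\end{proof}

The next proposition is the comparison between the two surgery theories.

\begin{proposition}\label{prop:key}
Let $\xi=\xi(X,w)$, let $N$ be a $\xi$-manifold with reference map $c$, and let
$f\colon P\to N$ be a normal map with target bundle $\eta$. Then $\eta$ has a
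$\xi$-structure over $c$ whose pullback to $P$ satisfies
\[
 [P]_\xi-[N]_\xi\in F_{2,2}\qquad\text{and}\qquad
 \ter\big([P]_\xi-[N]_\xi\big)=\rho(x(f)).
\]
\end{proposition}

\begin{proof}
Choose a handle decomposition of $N$. Let $U$ be the union of the $0$- and
$1$-handles, let $V$ be the union of the other handles, and let $D_i\subset V$
be the cores of the $2$-handles. Turned upside down, $V$ has handles of index at
most two, and the $D_i$ are the cocores of its $2$-handles. Collapsing these
dual handles onto their cores gives a homotopy equivalence $r\colon V\to Y$ to a
$2$-complex, such that $D_i$ is the transverse preimage of the centre of the
$2$-cell $e_i$. After a homotopy of $c$, we have $c|_V=j\circ r$ for some
$j\colon Y\to X$. In particular, $c$ is constant on each $D_i$.

\smallskip\noindent
\emph{Step 1: the Kervaire class.}
A $\xi$-structure on $\eta$ pulls back to any normal bordism, so we are free to
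change $f$ by a normal bordism. Since $U$ has the homotopy type of a graph and
$\GO$ is simply connected, we can take the normal invariant $\varphi$ to be
constant on $U$. By (N1) we may then assume that
\[
 f=\mathrm{id}_U\cup g\colon\ P=U\cup W\longrightarrow U\cup V=N,
\]
where $\eta|_U=\nu_N|_U$ and the bundle map is the identity over $U$. Make $g$
transverse to the $D_i$ rel boundary, and put $\Sigma_i=g^{-1}(D_i)$, so that
$\partial\Sigma_i=\partial D_i$. The handle frames $D_i$ in $N$, and hence
$\Sigma_i$ in $P$. The unique spin structure on $\eta|_{D_i}$ therefore makes
$\Sigma_i$ a spin surface. Let $a_i=\Arf(\Sigma_i\cup D^2)$.

By (N1) and (N2), $a_i$ is the class of $\varphi|_{D_i}$ in $\pi_2(\GO)$. So the
cellular cochain $D_i\mapsto a_i$ represents $\kerv(f)$. Its Poincar\'e dual is
the cycle $\sum a_ie_i$ of the dual handle decomposition. Thus
\begin{equation}\label{eq:x}
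 x(f)=j_*\Big(\sum_ia_ie_i\Big).
\end{equation}

\smallskip\noindent
\emph{Step 2: the $\xi$-structure.}
Give $\eta|_U=\nu_N|_U$ the $\xi$-structure of $N$. On the circle $\partial D_i$
it induces a spin structure, which bounds the disc $D_i\subset N$. The unique
spin structure on $\eta|_{D_i}$ induces a second spin structure on this circle,
which bounds $\Sigma_i$. Only one of the two spin structures on a circle bounds,
so these agree. Hence the $\xi$-structure on $\eta|_U$ extends over each
$2$-handle. It then extends over the $3$- and $4$-handles, because the fibre in
\eqref{eq:fibration} has $\pi_2=\pi_3=0$. Pull this structure back to $P$.

\smallskip\noindent
\emph{Step 3: the bordism class.}
The $\xi$-manifolds $P$ and $N$ agree on $U$. Attach $U\times I$ to
$(P\sqcup\overline N)\times I$ along the two copies of $U$ at one end. This is a
$\xi$-bordism from $P\sqcup\overline N$ to
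\[
 Z:=W\cup_\partial\overline V.
\]
The reference map of $Z$ is the composite
\[
 Z\xrightarrow{\ g\,\cup\,\mathrm{id}\ }V\xrightarrow{\ r\ }Y\xrightarrow{\ j\ }X.
\]
The preimage in $Z$ of the centre of $e_i$ is $\Sigma_i\cup\overline{D_i}$, and
its spin structure on $\Sigma_i$ is pulled back from $\eta|_{D_i}$. Its Arf
invariant is therefore $a_i$. By (J3) and \eqref{eq:x}, we have
$[Z]_\xi\in F_{2,2}$ and $\ter[Z]_\xi=\rho(x(f))$.
\end{proof}

From now on $\xi=\xi(\pi,w)$ and $N$ carries a normal $1$-smoothing. Write
\[
 \delta(f):=[P]_\xi-[N]_\xi\in F_{2,2}
\]
for the class given by Proposition~\ref{prop:key}. By (J2), it is determined by
$x(f)$ and $\sigma(P)-\sigma(N)$, so it depends only on the normal bordism class
of $f$. If $f$ is $2$-connected, then $c\circ f$ is a $\pi_1$-isomorphism, so
the structure on $P$ is a normal $1$-smoothing.

\begin{corollary}\label{cor:realise}
Let $\alpha\in F_{2,2}$ and $x\in H_2(\pi;\Z/2)$ satisfy $\ter(\alpha)=\rho(x)$.
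Then there is a $2$-connected normal map $f\colon P\to N$ with $x(f)=x$ and
$\delta(f)=\alpha$.
\end{corollary}

\begin{proof}
The map $\GO\to K(\Z/2,2)$ is $4$-connected by (N2), and $c\colon N\to B\pi$ is
$2$-connected. Hence both arrows in
\[
 [N,\GO]\longrightarrow H^2(N;\Z/2)\cong H_2(N;\Z/2)
 \xrightarrow{\ c_*\ }H_2(\pi;\Z/2)
\]
are onto, and there is a normal map $f$ with $x(f)=x$. By
Proposition~\ref{prop:key} and (J1), $\alpha-\delta(f)=[L]_\xi$ for a simply
connected spin $L$. As $L$ is spin, $\nu_L$ is trivial outside a ball, so the
collapse $L\to S^4$ is a normal map. Replace $f$ by its connected sum with this
map. The normal invariant changes only on a ball, so $x(f)$ is unchanged, while
the signature of the source increases by $\sigma(L)$. Now $\delta(f)=\alpha$ by
(J2). Finally, apply (N3).
\end{proof}

For row (vi) we use a well-known consequence of Kreck's theorem; compare
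\cite{KPT22}.

\begin{lemma}\label{lem:cp}
Let $c\colon M\to B\pi$ and $c'\colon M'\to B\pi$ be $\pi_1$-isomorphisms. Then
$c_*[M]=c'_*[M']$ if and only if there are simply connected $K,K'$ and a
diffeomorphism $M\#K\cong M'\#K'$ which induces $(c'_*)^{-1}c_*$ on fundamental
groups, up to conjugation.
\end{lemma}

\begin{proof}
Extend $c$ and $c'$ by collapsing $K$ and $K'$. A diffeomorphism as in the
statement commutes with these maps up to homotopy, so $c_*[M]=c'_*[M']$.

Conversely, let $K,K'$ be non-empty connected sums of copies of $\CP^2$ and
$\overline{\CP}{}^2$ with $\sigma(M\#K)=\sigma(M'\#K')$. Both $M\#K$ and
$M'\#K'$ contain a sphere on which $w_2\ne0$, so both are normal $1$-smoothings
in $B\pi\times\BSO$. They are bordant, because the signature and the fundamental
class give an isomorphism $\Omega_4^{\mathrm{SO}}(B\pi)\cong\Z\oplus H_4(\pi;\Z)$.
Apply Theorem~\ref{thm:kreck}, and absorb the copies of $S^2\times S^2$ into $K$
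and $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Rows \textup{(i)} and \textup{(ii)}.}
Suppose that $[M]_\xi-[M']_\xi\in F_{0,4}$. Write this class as $[L']_\xi$ with
$L'$ simply connected and spin, taking $L'=S^4$ if the class is zero. By
Lemma~\ref{lem:sum} and Theorem~\ref{thm:kreck}, $M$ and $M'\#L'$ are stably
diffeomorphic. Conversely, if $M\#L\cong M'\#L'$ with $L,L'$ simply connected
and spin, then Lemma~\ref{lem:sum} gives normal $1$-smoothings with
$[M]_\xi-[M']_\xi=[L']_\xi-[L]_\xi\in F_{0,4}$. This class is zero if $L$ and
$L'$ are sums of copies of $S^2\times S^2$.

\smallskip\noindent
\emph{Row \textup{(v)}.}
A $2$-connected normal map $M_k\to M'_{k'}$ makes $M$ and $M'$ $\xi$-bordant mod
$F_{2,2}$, by Proposition~\ref{prop:key} and Lemma~\ref{lem:sum}. Conversely,
suppose that $\alpha=[M]_\xi-[M']_\xi\in F_{2,2}$. As $\rho$ is onto,
Corollary~\ref{cor:realise} gives a $2$-connected normal map $f\colon P\to M'$
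with $\delta(f)=\alpha$. Then $[P]_\xi=[M]_\xi$, so $M_k\cong P_l$ for some
$k,l$ by Theorem~\ref{thm:kreck}. Composing the collapse map with $f$ gives a
$2$-connected normal map $M_k\cong P_l\to P\to M'$.

\smallskip\noindent
\emph{Rows \textup{(iii)} and \textup{(iv)}.}
Fix $d\in\{s,h\}$, and let $f\colon M_k\to M'_{k'}$ be a $d$-equivalence. The
signatures agree and $\theta^d(f)=0$, so $\kappa_2^d(x(f))=0$ by
\eqref{eq:kappa}. The class $\delta(f)$ has signature zero and tertiary
invariant $\rho(x(f))$. Lemma~\ref{lem:sign} gives $w\frown x(f)=0$ and
$\delta(f)=[x(f)]$. By Lemma~\ref{lem:sum}, $M$ and $M'$ are $\xi$-bordant
modulo the stated subgroup.

Conversely, suppose that $[M]_\xi-[M']_\xi=[x]$, where $\kappa_2^d(x)=0$ and
$w\frown x=0$. Corollary~\ref{cor:realise} gives $f\colon P\to M'$ with $x(f)=x$
and $\delta(f)=[x]$. In particular $\sigma(P)=\sigma(M')$, so $\theta^d(f)=0$ by
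\eqref{eq:kappa}. By Theorem~\ref{thm:cs}, after a normal bordism we may assume
that $f$ is a $d$-equivalence $P\to M'_m$ followed by the collapse map. This
composite is $2$-connected and $\delta(f)$ is unchanged, so $P$ has a normal
$1$-smoothing with $[P]_\xi=[M]_\xi$. Theorem~\ref{thm:kreck} gives
$M_k\cong P_l$ for some $k,l$, and $P_l$ is $d$-equivalent to $M'_{m+l}$.

\smallskip\noindent
\emph{Row \textup{(vi)}.}
The reference maps of the normal $1$-smoothings of $M$ are exactly the
$\pi_1$-isomorphisms $c\colon M\to B\pi$ with $c^*w=w_2(M)$, and likewise for
$M'$. So the isomorphisms $(c'_*)^{-1}c_*$ arising from normal $1$-smoothings
are exactly those that pull $w_{M'}$ back to $w_M$. The claim follows from (J1)
and Lemma~\ref{lem:cp}.
\end{proof}

\begin{remark}\label{rem:bundles}
In \cite{KNV} the target bundle of a normal map is a topological bundle. This
gives the same relation in (v). Indeed, let $f\colon M\to N$ be a degree one map
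covered by a map of topological bundles. Then $w_2(M)=f^*v$ for some $v$. For
all $y\in H^2(N;\Z/2)$, Wu's formula on $M$ gives
\[
 \langle vy,[N]\rangle=\langle w_2(M)f^*y,[M]\rangle
 =\langle f^*y^2,[M]\rangle=\langle y^2,[N]\rangle,
\]
so $v=w_2(N)$. The vector bundle $\nu_M-f^*\nu_N$ is therefore spin, and so it
is the pullback of a bundle $\zeta$ on $S^4$ under a degree one map. By Hopf's
theorem this map is homotopic to $q\circ f$, where $q\colon N\to S^4$ has degree
one. Thus $\nu_M\cong f^*(\nu_N\oplus q^*\zeta)$, and $f$ is covered by a map of
vector bundles.
\end{remark}

\begin{remark}\label{rem:top}
The same proof gives the topological version \cite[Theorem~3.2]{KNV}, with row
(vi) amended as above. The results quoted in Section~\ref{sec:background} have
topological counterparts \cite{FQ,KT,Davis}, in which $\mathrm{G}/\mathrm{Top}$
replaces $\GO$ and $F_{0,4}\cong8\Z$ is generated by the $E_8$-manifold. Three
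points change.
\begin{enumerate}[(a)]
\item By Lemma~\ref{lem:sign}, each coset $\rho(x)$ contains a smooth class with
signature in $8\Z$. So $[x]$ is now defined for every $x$, and the condition
$w\frown x=0$ disappears from (iii) and (iv).
\item Proposition~\ref{prop:key} needs a handle decomposition of the target.
Choose a sum $L$ of $E_8$-manifolds and copies of $S^2\times S^2$ such that
$N\#L$ is smoothable \cite[Section~8.6]{FQ}, and apply the argument to
$f\#\mathrm{id}_L$. This alters neither $x(f)$ nor, by the proof of
Lemma~\ref{lem:sum}, the difference of the bordism classes.
\item In Lemma~\ref{lem:cp} the Kirby--Siebenmann invariants must agree as well.
This is arranged by adding an $E_8$-manifold to $K$, if necessary, before
matching the signatures.
\end{enumerate}
\end{remark}

\section{Comparison of bordism mod $F_{3,1}$ and $\CP^2$-stable diffeomorphism}
\label{sec:example}

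By Lemma~\ref{lem:cp}, the unrestricted relation $M\#K\cong M'\#K'$ compares
fundamental classes up to all automorphisms of $\pi$. Bordism mod $F_{3,1}$
allows only the automorphisms that fix $w$. We now show that the two relations
differ.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\pi=\Z^6$ and $B\pi=T^6$. Let $t_1,\dots,t_6\in H^1(T^6;\Z/2)$ be the
coordinate classes, and put $w=t_5t_6$. Let $T$ and $T'$ be the $4$-dimensional
subtori with coordinates $1,2,3,4$ and $1,2,3,5$ respectively. Both are spin and
$w$ vanishes on both, so they have $\xi$-structures over their inclusions. By
Theorem~\ref{thm:kreck} they are $\xi$-bordant to normal $1$-smoothings $M$ and
$M'$, whose reference maps satisfy $c_*[M]=[T]$ and $c'_*[M']=[T']$.
Interchanging the fourth and fifth coordinates takes $[T']$ to $[T]$. So
Lemma~\ref{lem:cp} gives $M\#K\cong M'\#K'$ with $K,K'$ simply connected.

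Now work with $\Z/2$ coefficients, so that $[T]=w\frown[T^6]$ and $[T']\ne[T]$.
A change of normal $1$-smoothing composes $c$ or $c'$, up to homotopy, with some
$a\in\mathrm{GL}_6(\Z)$. We have $a^*w=w$, because the $2$-connected maps $c$
and $c'$ are injective on $H^2$. Hence
\[
 a_*[T]=a_*(a^*w\frown[T^6])=w\frown a_*[T^6]=[T],
\]
and consequently $a_*[T']\ne[T]$. So every normal $1$-smoothing of $M$ sends the
mod $2$ fundamental class to $[T]$, and no normal $1$-smoothing of $M'$ does. By
(J1), $M$ and $M'$ are not $\xi$-bordant mod $F_{3,1}$.
\end{proof}

\end{document}
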